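\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon}
\def\qed{\ifhmode\unskip\nobreak\fi\quad\ifmmode\Box\else$\Box$\fi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Ramsey number of a graph with one edge deleted}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that deleting a single edge can decrease the $2$-color Ramsey number of a graph by an arbitrarily large factor. This disproves a conjecture of Wigderson. More precisely, there are graphs $G$ of arbitrarily large chromatic number, with an edge $ab$, such that $R(G)\ge\chi(G)^{1/200}R(G-ab)$, although $G$ and $G-ab$ are both connected and have the same chromatic number. The motivation is a result of Gy\'arf\'as and S\'ark\"ozy showing that a bounded number of edges in the square of a cycle can account for a constant factor in its Ramsey number. The proof combines the Regularity Lemma with a new lower bound on the Lov\'asz theta function.
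\end{abstract}

\section{Introduction}

We write $v(G)$, $e(G)$, $\chi(G)$ and $\overline G$ for the order, the number of edges, the chromatic number and the complement of a graph $G$, and $N(x)$ for the neighborhood of a vertex $x$. The notation $F\to H$ means that there is a homomorphism from $F$ to $H$. For vertex sets $X,Y$, which may intersect, $e(X,Y)$ is the number of ordered pairs $(x,y)\in X\times Y$ such that $xy$ is an edge. The Ramsey number $R(G)$ is the least $N$ such that every red-blue coloring of the edges of $K_N$ contains a monochromatic copy of $G$.

A few edges can have a substantial effect on a Ramsey number. Allen, Brightwell and Skokan \cite{ABS} showed that the square of a cycle satisfies $R(C_n^2)\ge 3n-4$ when $3\mid n$, and the exact value for large such $n$ is $3n-3$ \cite{AMRS}. Using connected triangle matchings, Gy\'arf\'as and S\'ark\"ozy \cite{GS} proved that $(1+\eta)7n/3$ vertices already force a monochromatic $C_n^2$ with at most $c(\eta)$ of its short diagonals missing. Thus a bounded number of edges accounts for a factor close to $9/7$. This raises the question of how large such a factor can be.

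Conlon, Fox and Sudakov \cite{CFS} conjectured that deleting a {\em vertex} changes the Ramsey number by at most an absolute constant factor, and they proved a constant bound for graphs of any fixed positive density. Wigderson \cite{W} disproved this conjecture. In his example the deleted vertex carries a large star, and its removal isolates almost all other vertices. He conjectured that the statement is true for {\em edges}: there is an absolute constant $C$ such that $R(G)\le C\cdot R(G-ab)$ for every graph $G$ and every edge $ab$ of $G$. We show that this is false too, even if the deletion affects neither the connectedness nor the chromatic number.

\begin{theorem}\label{main}
There are graphs $G$ of arbitrarily large chromatic number, with an edge $ab$, such that $G-ab$ is connected, $\chi(G-ab)=\chi(G)$, and
$$R(G)\ \ge\ \chi(G)^{1/200}\cdot R(G-ab).$$
In particular, the ratio $R(G)/R(G-ab)$ is unbounded.
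\end{theorem}

We do not optimize the exponent. Our graphs are very large, so the ratio grows extremely slowly as a function of $v(G)$.

The graph $G$ has a small part and a large part. The large part consists of the edge $ab$, many common neighbors of $a$ and $b$, and a subdivided expander whose two vertex classes are joined to $a$ and to $b$, respectively. Suppose that the blue graph is obtained from a triangle-free graph $B$ by replacing the vertices with cliques. Since $ab$ is an edge, $a$ and $b$ must lie in the same clique or in adjacent cliques. If the cliques are small, then in the first case there is no room for the expander, and in the second there is no room for the common neighbors. The argument fails once $ab$ is deleted. (Expanders were used in a related way by Brandt \cite{Br} to obtain lower bounds for Ramsey numbers.)

The small part $F$ keeps $G$ out of the red graph. It must do so without raising $R(G-ab)$ too much, and the following lemma provides a suitable graph. Here $\vartheta$ is the Lov\'asz theta function \cite{Lo}, in the normalization $\alpha(Q)\le\vartheta(Q)\le\chi(\overline Q)$.

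\begin{lemma}\label{product}
For every real $t\ge2$ and integer $M>t$ there is a graph $F=F(t,M)$ with $\lfloor t\rfloor<\chi(F)\le M$ such that
\begin{itemize}
\item[(i)] $F\to\overline Q$ for every graph $Q$ on $M$ vertices with $\vartheta(Q)>t$;
\item[(ii)] $F\not\to\overline B$ for every graph $B$ with $\vartheta(B)\le t$.
\end{itemize}
\end{lemma}

Lemma \ref{product} is a form of the Hedetniemi-type identity for $\vartheta$ due to Godsil, Roberson, \v{S}\'amal and Severini \cite{GRSS}; we include the short proof. The idea of taking a product over all possible color classes comes from the work of Burr, Erd\H os and Lov\'asz \cite{BEL} and Zhu \cite{Zhu} on chromatic Ramsey numbers.

To embed $G-ab$ we need places for $a$ and $b$. Call a pair $(a,b)$ of vertices of a graph, possibly with $a=b$, {\em $D$-heavy} if $|N(a)\cap N(b)|>D$ and there are sets $X\subseteq N(a)$, $Y\subseteq N(b)$ with
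$$e(X,Y)>D(|X|+|Y|).$$
The vertices $a$ and $b$ need not be adjacent. Our main lemma finds such a pair whenever $\vartheta$ is small.

\begin{lemma}\label{heavy}
Let $\delta>0$ be sufficiently small and let $M\ge\delta^{-2}$. Every graph $Q$ on $M$ vertices with $\vartheta(Q)\le\delta^{-0.68}$ has a $\delta M$-heavy pair.
\end{lemma}

What matters is that $0.68>2/3$. For a given bound $t$ on $\vartheta$, the blue graph above can consist of about $t^{3/2}$ cliques, whereas $1/\delta=t^{1/0.68}$ is polynomially smaller. The proof of Lemma \ref{heavy} starts with the third-moment method used for triangle-free graphs by Kashin and Konyagin \cite{KK}. Bounds on $\vartheta$ for graphs with forbidden cycles can be found in \cite{AK,BLS}.

We shall use three published results. Throughout, $I$ is the identity matrix and $J$ is the all-ones matrix.

\begin{lemma}\label{lovasz}
{\rm (Theorems 3 and 6 in \cite{Lo})} Let $Q$ be a graph and $t\ge 2$.
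\begin{itemize}
\item[(i)] If $\vartheta(Q)\le t$, then there is a real symmetric matrix $K$, indexed by $V(Q)$, such that $K_{xx}=t$ for all $x$, $K_{xy}=0$ for distinct non-adjacent $x,y$, and $K-J$ is positive semidefinite.
\item[(ii)] If $\vartheta(Q)>t$, then there is a real symmetric matrix $A$, indexed by $V(Q)$, such that $A_{xy}=0$ unless $xy$ is an edge of $\overline Q$, the largest eigenvalue of $A$ is $1$, and all its eigenvalues exceed $-1/(t-1)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{alon}
{\rm (Alon \cite{Al})} There is a constant $c_0>0$ such that for every $t\ge2$ there is a triangle-free graph $B$ with $\vartheta(B)\le t$ and $v(B)\ge c_0t^{3/2}$.
\end{lemma}

(Alon constructs triangle-free graphs with $m=2^{3j}$ vertices and $\vartheta=O(m^{2/3})$ for all large $j$ not divisible by $3$, which gives this form of the statement.)

\begin{lemma}\label{cubic}
{\rm (Bollob\'as \cite{Bo})} For every sufficiently large even $k$ there is a $3$-regular graph on $k$ vertices in which at least $|U|/6$ edges leave each set $U$ with $|U|\le k/2$.
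\end{lemma}

In Section \ref{lower} we prove Lemma \ref{product}, define $G$ and bound $R(G)$ from below. Lemma \ref{heavy} is proved in Section \ref{theta}. In Section \ref{embed} we embed the large part of $G-ab$ at a heavy pair, and in Section \ref{reg} we complete the proof of Theorem \ref{main} with the Regularity Lemma.

\section{The proof of Lemma \ref{product} and the lower bound}\label{lower}

\noindent{\bf Proof of Lemma \ref{product}.}
Let $Q_1,\dots,Q_s$ be all the graphs on $\{1,\dots,M\}$ with $\vartheta(Q_i)>t$. The edgeless graph is one of them. Let $F$ have vertex set $\{1,\dots,M\}^s$, with $x$ and $y$ adjacent if $x_iy_i$ is an edge of $\overline{Q_i}$ for every $i$. The coordinate projections give (i) and $\chi(F)\le M$.

Take a matrix $A_i$ for each $Q_i$ from Lemma \ref{lovasz}(ii). There is a positive $\mu<1/(t-1)\le1$ such that all eigenvalues of all the $A_i$ lie in $[-\mu,1]$. The tensor product $A=A_1\otimes\dots\otimes A_s$ is supported on the edges of $F$. Its eigenvalues are products of eigenvalues of the factors, so they lie in $[-\mu,1]$, and $1$ is among them.

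Suppose that $\vartheta(B)\le t$ and that $\varphi$ is a homomorphism from $F$ to $\overline B$. Take $K$ for $B$ from Lemma \ref{lovasz}(i), and put $Z_{xy}=K_{\varphi(x)\varphi(y)}-1$. The matrix $Z$ is positive semidefinite. It equals $t-1$ on the diagonal and $-1$ on the edges of $F$. By Schur's product theorem, the entrywise product of $Z$ and $A+\mu I$ is positive semidefinite. This product is $\mu(t-1)I-A$, which has the negative eigenvalue $\mu(t-1)-1$, a contradiction. This proves (ii). Applying (ii) to the edgeless graph on $\lfloor t\rfloor$ vertices gives $\chi(F)>\lfloor t\rfloor$. \qed

\bigskip
We now define $G$. Let $\lambda$ be a sufficiently large integer, and put
\begin{equation}\label{param}
\delta=2^{12-\lambda},\qquad t=\delta^{-0.68},\qquad M=\delta^{-2},\qquad \ell=60\lambda^2+2,\qquad F=F(t,M).
\end{equation}
Let $k$ be an even integer, sufficiently large in terms of $\lambda$, and let $C$ be the $3$-regular graph on $k$ vertices given by Lemma \ref{cubic}. Obtain $S$ from $C$ by replacing each edge with a path of length $\ell$. Since $\ell$ is even, $S$ is bipartite. Denote its vertex classes by $S_1$ and $S_2$, where $V(C)\subseteq S_1$. We have
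\begin{equation}\label{sizeS}
v(S)=k+\tfrac32k(\ell-1)\le100\lambda^2k.
\end{equation}

Take the disjoint union of $F$, $S$, an independent set $P$ of size $k$, and an edge $ab$. Join $a$ to every vertex of $V(F)\cup P\cup S_1$, and join $b$ to every vertex of $P\cup S_2$. The resulting graph is $G$.

Clearly $G-ab$ is connected. It contains $F$ in the neighborhood of $a$, while the blocks of $G$ not meeting $V(F)$ are $3$-colorable. Hence
\begin{equation}\label{chi}
t<\chi(G-ab)=\chi(G)=\chi(F)+1\le2^{2\lambda}.
\end{equation}

\begin{lemma}\label{lowerbound}
$R(G)>c_0t^{3/2}\lfloor k/40\rfloor$.
\end{lemma}

\noindent{\bf Proof.}
Take $B$ from Lemma \ref{alon}, and replace each vertex $u$ of $B$ by a set $V_u$ of $w=\lfloor k/40\rfloor$ vertices. Color blue the edges inside each $V_u$, and the edges between $V_u$ and $V_v$ whenever $uv$ is an edge of $B$. Color all other edges red. The red graph has a homomorphism to $\overline B$, so by Lemma \ref{product}(ii) it contains no $F$, and hence no $G$.

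Suppose that there is a blue copy of $G$, with $a\in V_u$ and $b\in V_v$. As $ab$ is blue, there are two cases.

\smallskip
\noindent{\bf Case 1.} $uv$ is an edge of $B$. Since $B$ is triangle-free, all common blue neighbors of $a$ and $b$ lie in $V_u\cup V_v$. This is impossible, because $|P|=k>2w$.

\smallskip
\noindent{\bf Case 2.} $u=v$. Each vertex of $S$ is adjacent to $a$ or to $b$, so it lies in $V_u$ or in a set $V_z$ with $z\in N_B(u)$. There are no blue edges between two different such sets $V_z$. Therefore every component of $S-V_u$ has at most $w$ vertices.

The set $V_u$ meets at most $3w$ of the paths that replace the edges of $C$. Deleting the corresponding edges from $C$ leaves components with at most $w\le k/2$ vertices each. Summing the inequality of Lemma \ref{cubic} over these components shows that at least $k/12$ edges were deleted. But $3w<k/12$, a contradiction. \qed

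\section{The proof of Lemma \ref{heavy}}\label{theta}

Put $t=\delta^{-0.68}$ and $D=\delta M\ge1$. Suppose that $\vartheta(Q)\le t$ and that $Q$ has no $D$-heavy pair. Take $K$ from Lemma \ref{lovasz}(i). It is positive semidefinite, so $|K_{xy}|\le t$ for all $x,y$. For $U\subseteq V(Q)$ let $K_U$ be the principal submatrix on $U$. Since $K-J$ is positive semidefinite,
\begin{equation}\label{sum}
\sum_{x,y\in U}K_{xy}\ge|U|^2 .
\end{equation}
In particular, every independent set has size at most $t$.

\medskip
\noindent{\bf Step 1. Neighborhoods are sparse.}
Let $z$ be a vertex. The pair $(z,z)$ is not $D$-heavy, so either $|N(z)|\le D$, or $e(X,X)\le2D|X|$ for all $X\subseteq N(z)$. In both cases,
\begin{equation}\label{sparse}
\mbox{every set $X\subseteq N(z)$ spans at most $D|X|$ edges.}
\end{equation}
By Tur\'an's theorem $N(z)$ contains an independent set of size at least $|N(z)|/(2D+1)$. Thus
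\begin{equation}\label{degree}
|N(z)|\le3Dt .
\end{equation}
Applying (\ref{sparse}) to the level sets of a non-negative function $f$ on $N(z)$, and integrating, we also obtain
\begin{equation}\label{level}
\sum_{xy\in E(Q[N(z)])}\min\{f(x),f(y)\}\le D\sum_{x\in N(z)}f(x).
\end{equation}

\medskip
\noindent{\bf Step 2. Bounds on traces.}
Fix a non-empty set $U$ and consider
$$\tr K_U^3=\sum_{x,y,z\in U}K_{xy}K_{yz}K_{zx}.$$
The terms with a repeated vertex contribute at most $3t\tr K_U^2$. Every other non-zero term comes from a triangle, and each triangle occurs six times. In a triangle $xyz$, let $z$ be the common vertex of the two edges on which $|K|$ is largest. Then
$$|K_{xy}K_{yz}K_{zx}|\le t\min\{K_{zx}^2,K_{zy}^2\}.$$
Apply (\ref{level}) for each $z\in U$, with $f(x)=K_{zx}^2$ for $x\in U$ and $f(x)=0$ otherwise. It follows that
$$\tr K_U^3\le(6D+3)t\tr K_U^2\le9Dt\tr K_U^2 .$$
The eigenvalues of $K_U$ are non-negative, so $(\tr K_U^2)^2\le\tr K_U\cdot\tr K_U^3$. As $\tr K_U=t|U|$, we conclude that
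\begin{equation}\label{traces}
\tr K_U^2\le9Dt^2|U|,\qquad \tr K_U^3\le81D^2t^3|U|.
\end{equation}
Let $\Delta(U)$ be the maximum degree of $Q[U]$. The matrix $K_U$ has at most $|U|(\Delta(U)+1)$ non-zero entries. By (\ref{sum}), (\ref{traces}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{local}
\Delta(U)+1\ge\frac{|U|^2}{9Dt^2}=\frac{\delta^{0.36}|U|^2}{9M}.
\end{equation}

\medskip
\noindent{\bf Step 3. Many pairs have many common neighbors.}
Call an ordered pair $(x,y)$ {\em rich} if $|N(x)\cap N(y)|\ge\delta^{0.79}M$. We claim that there are at least $\delta^{0.06}M^2$ rich pairs.

Let $W$ be the set of vertices $z$ with $\sum_xK_{zx}^2\le18Dt^2$. By (\ref{traces}), $|W|\ge M/2$. Call an entry of $K$ {\em large} if its absolute value exceeds $\delta^{-0.39}$. By (\ref{degree}), each row of $K$ has at most $4Dt$ non-zero entries. Hence for $z\in W$ we have
\begin{align}
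\sum_x|K_{zx}|&\le\sqrt{4Dt\cdot18Dt^2}\le9\delta^{-0.02}M,\label{row1}\\
\sum_{x:\,K_{zx}\ {\rm large}}|K_{zx}|&\le18Dt^2\delta^{0.39}=18\delta^{0.03}M.\label{row2}
\end{align}

Put $T=K_W^2$, and let $\mathbf 1$ be the all-ones vector on $W$. By (\ref{sum}),
$$\sum_{x,y\in W}T_{xy}=\|K_W\mathbf 1\|^2\ge\frac{(\mathbf 1^{\top}K_W\mathbf 1)^2}{|W|}\ge|W|^3\ge\frac{M^3}8 .$$
We estimate the contribution of the pairs that are not rich, by expanding $T_{xy}=\sum_{z\in W}K_{zx}K_{zy}$. By (\ref{row1}) and (\ref{row2}), the terms containing a large entry have total absolute value at most
$$2M\cdot18\delta^{0.03}M\cdot9\delta^{-0.02}M=324\,\delta^{0.01}M^3 .$$
If $(x,y)$ is not rich, then $K_{zx}K_{zy}\ne0$ for at most $\delta^{0.79}M+2$ vertices $z$. So the remaining terms belonging to such pairs have total absolute value at most
$$M^2(\delta^{0.79}M+2)\,\delta^{-0.78}\le2\delta^{0.01}M^3 .$$
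For small $\delta$, the sum of $T_{xy}$ over the rich pairs in $W\times W$ is therefore at least $M^3/16$. On the other hand, by (\ref{traces}) and the non-negativity of the eigenvalues,
$$\sum_{x,y\in W}T_{xy}^2=\tr K_W^4\le(\tr K_W^3)^{4/3}\le(81\delta^{-0.04})^{4/3}M^4 .$$
By Cauchy--Schwarz, the number of rich pairs is at least
$$\frac{M^2}{256\,(81\delta^{-0.04})^{4/3}}\ge\delta^{0.06}M^2$$
when $\delta$ is small, as claimed.

\medskip
\noindent{\bf Step 4. Finding a heavy pair.}
By Step 3 there is a vertex $a$ such that the set $U=\{y:(a,y)\mbox{ is rich}\}$ has size at least $\delta^{0.06}M$. By (\ref{local}), some $b\in U$ has at least $\delta^{0.48}M/9-1\ge\delta^{0.49}M$ neighbors in $U$. Put $X=N(a)$ and $Y=N(b)\cap U$. Each vertex of $Y$ has at least $\delta^{0.79}M$ neighbors in $X$, so
$$e(X,Y)\ge\delta^{1.28}M^2 .$$
By (\ref{degree}), $D(|X|+|Y|)\le6D^2t=6\delta^{1.32}M^2$, which is smaller. Moreover $|N(a)\cap N(b)|\ge\delta^{0.79}M>D$, since $b\in U$. Thus $(a,b)$ is $D$-heavy, a contradiction. \qed

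\section{Embedding at a heavy pair}\label{embed}

We need to embed $S$ in a graph whose average degree is not much larger than $v(S)$. We do this by passing to an expanding subgraph, in the manner of Koml\'os and Szemer\'edi \cite{KSz}. The parameters $\lambda$ and $\ell$ are those of (\ref{param}).

\begin{lemma}\label{subdiv}
Let $N$ be sufficiently large in terms of $\lambda$, and suppose that $v(S)\le2^{-\lambda}N/(1300\lambda)$. Let $H_0$ be a bipartite graph with $0<v(H_0)\le N$ and $e(H_0)\ge2^{-\lambda}N\,v(H_0)$. Then $H_0$ contains a copy of $S$ with $S_1$ in a prescribed vertex class and $S_2$ in the other.
\end{lemma}

\noindent{\bf Proof.}
Put $\gamma=1/\lambda$. Let $H$ be a non-empty subgraph of $H_0$ maximizing $e(H)^{1-\gamma}/v(H)$, and write $E=e(H)$ and $d=E/v(H)$. From now on we work in $H$. We first record three consequences of the maximality.

First, the minimum degree is at least $d$. Indeed, deleting a vertex of smaller degree would leave more than $(1-1/v(H))E$ edges, which would increase the ratio.

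Second, comparing $H$ with $H_0$ and using $E\ge d^2$ and $e(H_0)\le N^2$, we get $d\ge2^{-\lambda}N(d/N)^{2\gamma}$. As $1/(1-2\gamma)\le1+4\gamma$, this gives
\begin{equation}\label{dlarge}
d\ge2^{-\lambda-4}N.
\end{equation}

Third, suppose that $V(H)$ is split into two sets spanning $E_1\le E_2$ edges. Maximality gives $E_1^{1-\gamma}+E_2^{1-\gamma}\le E^{1-\gamma}$. Multiplying by $E^\gamma$ and using $E\ge2E_1$, we obtain $2^\gamma E_1+E_2\le E$. Hence
\begin{equation}\label{cut}
\mbox{the number of edges between the two sets is at least $\gamma E_1/2$.}
\end{equation}

\smallskip
\noindent{\bf Claim.} {\em Let $W\subseteq V(H)$ with $|W|\le\gamma d/80$, and let $x,y\in W$ be distinct vertices in the same class. Then there is an $x$--$y$ path of length exactly $\ell$ with no inner vertex in $W$.}

\smallskip
Let $Z_1=N(x)\setminus W$, and let $Z_{i+1}$ be the set of vertices outside $W$ with at least $\ell$ neighbors in $Z_i$. These sets lie alternately in the two classes. Write $\vol(Z)$ for the sum of the degrees in $Z$, so that each class has volume $E$, and put $\sigma_i=\vol(Z_i)$. We have $\sigma_1\ge d^2/2$. We show that if $\sigma_i\ge d^2/2$, then
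\begin{equation}\label{growth}
\sigma_{i+1}\ge\min\{(1+\gamma/10)\sigma_i,\ 2E/3\},
\end{equation}
and so also $\sigma_{i+1}\ge d^2/2$.

The number of edges from $Z_i$ to vertices outside $Z_{i+1}$ is at most
$$|Z_i||W|+\ell N\le\gamma\sigma_i/80+\ell N\le\gamma\sigma_i/40,$$
where we used (\ref{dlarge}) and the fact that $N$ is large. Thus $U=Z_i\cup Z_{i+1}$ spans at least $(1-\gamma/40)\sigma_i$ edges. Suppose that $\sigma_{i+1}<2E/3$. Then the complement of $U$ spans at least
$$E-\sigma_{i+1}-\gamma\sigma_i/40\ge0.3E\ge0.3\sigma_i$$
edges. By (\ref{cut}), at least $0.15\gamma\sigma_i$ edges leave $U$. Therefore
$$\sigma_i+\sigma_{i+1}=\vol(U)\ge2(1-\gamma/40)\sigma_i+0.15\gamma\sigma_i=(2+\gamma/10)\sigma_i,$$
which proves (\ref{growth}).

By (\ref{dlarge}), $\sigma_1\ge2^{-3\lambda}N^2$. Also $(1+\gamma/10)^{30\lambda^2}\ge2^{3\lambda}$ and $E\le N^2$. Since $\ell/2=30\lambda^2+1$, it follows that $\sigma_{\ell/2}\ge2E/3$. Define sets $Z_i'$ in the same way starting from $y$. The sets $Z_{\ell/2}$ and $Z'_{\ell/2}$ lie in the same class and both have volume at least $2E/3$, so they have a common vertex. From this vertex go back through $Z_{\ell/2-1},\dots,Z_1$ to $x$, and through $Z'_{\ell/2-1},\dots,Z'_1$ to $y$. There are at least $\ell$ choices for each inner vertex, so all $\ell-1$ inner vertices can be chosen distinct. This proves the Claim.

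\smallskip
By (\ref{dlarge}) we have $v(S)\le\gamma d/80$. Place the vertices of $C$ arbitrarily in the prescribed class, which has at least $d$ vertices. Then embed the paths of $S$ one by one, applying the Claim with $W$ equal to the set of vertices already used. \qed

\bigskip
Let $G_0$ be the graph obtained from $G-ab$ by deleting the vertices of $F$. For the rest of the paper put
\begin{equation}\label{defN}
N=130000\,\lambda^32^\lambda k .
\end{equation}
By (\ref{sizeS}), the condition on $v(S)$ in Lemma \ref{subdiv} holds, and $v(G_0)\le2^{-\lambda}N$.

\begin{lemma}\label{large}
Let $H$ be a graph on at most $N$ vertices, and let $(a,b)$ be a $2^{3-\lambda}N$-heavy pair of distinct vertices of $H$. Then $H$ contains a copy of $G_0$ in which these two vertices play the roles of $a$ and $b$.
\end{lemma}

\noindent{\bf Proof.}
Put $D=2^{3-\lambda}N$, and take $X$ and $Y$ as in the definition of a heavy pair. Removing $b$ from $X$ and $a$ from $Y$, if they are present, decreases $e(X,Y)$ by at most $|X|+|Y|$. Next assign each vertex, independently and uniformly, to one of two sides. Keep only the vertices of $X$ on the first side and those of $Y$ on the second. Each adjacent ordered pair survives with probability $1/4$. Hence there are disjoint sets $X'\subseteq X$ and $Y'\subseteq Y$, avoiding $a$ and $b$, with
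$$e(X',Y')>\frac{D-1}4(|X|+|Y|)\ge2^{-\lambda}N(|X'|+|Y'|).$$
By Lemma \ref{subdiv} there is a copy of $S$ with $S_1\subseteq X'\subseteq N(a)$ and $S_2\subseteq Y'\subseteq N(b)$. Finally, $|N(a)\cap N(b)|>D\ge v(S)+k$, so we can choose $P$ among the unused common neighbors. \qed

\section{Proof of Theorem \ref{main}; applying the Regularity Lemma}\label{reg}

The {\em density} of a pair $(A,A')$ of disjoint vertex sets is $e(A,A')/(|A||A'|)$. The pair is {\em $\eps$-regular} if its density differs by less than $\eps$ from that of $(X,X')$ whenever $X\subseteq A$, $X'\subseteq A'$, $|X|>\eps|A|$ and $|X'|>\eps|A'|$. We use Szemer\'edi's Regularity Lemma \cite{Sz} and the standard embedding lemma that accompanies it (Theorem 2.1 in \cite{KS}).

\begin{lemma}\label{szem}
For every $\eps>0$ there is $p_0$ such that every graph on $n\ge p_0$ vertices has a vertex partition $V_0,V_1,\dots,V_p$ with $1/\eps\le p\le p_0$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_p|$, in which all but at most $\eps\binom p2$ of the pairs $(V_i,V_j)$, $1\le i<j\le p$, are $\eps$-regular.
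\end{lemma}

\begin{lemma}\label{key}
For every graph $F$ and every $\beta>0$ there are $\eps>0$ and $L_0$ with the following property. Suppose that $F\to H$. Replace the vertices of $H$ by disjoint sets of a common size $L\ge L_0$, and its edges by $\eps$-regular pairs of density at least $\beta$. Then the resulting graph contains $F$.
\end{lemma}

With these tools we transfer Lemma \ref{heavy} to colorings without a red $F$. The parameters $\delta,t,M$ and the graph $F$ are as in (\ref{param}).

\begin{lemma}\label{offdiag}
Let $n$ be sufficiently large in terms of $\lambda$. If a red-blue coloring of $K_n$ contains no red $F$, then the blue graph has a $(\delta n/5)$-heavy pair of distinct vertices.
\end{lemma}

\noindent{\bf Proof.}
Put $\beta=\delta/100$. Choose $\eps<1/(4M^2)$ small enough for Lemma \ref{key} to apply to $F$ and $\beta$. Apply Lemma \ref{szem} to the red graph, and let $L=|V_1|$. Define the reduced graph $\Gamma$ on $\{1,\dots,p\}$ by joining $i\ne j$ if the red density of $(V_i,V_j)$ is less than $\beta$, whether or not the pair is regular.

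We claim that $\Gamma$ has a $(\delta p/4)$-heavy pair. Suppose not. For an ordered pair $(i,j)$ of vertices of $\Gamma$, possibly equal, let $\Gamma_{ij}$ be the bipartite graph whose classes are disjoint copies of $N_\Gamma(i)$ and $N_\Gamma(j)$, with adjacency inherited from $\Gamma$. One of the following holds.
\begin{itemize}
\item[(a)] $|N_\Gamma(i)\cap N_\Gamma(j)|\le\delta p/4$.
\item[(b)] Every subgraph of $\Gamma_{ij}$ has average degree at most $\delta p/2$.
\end{itemize}
In case (b), by repeatedly removing a vertex of minimum degree, we fix an orientation of $\Gamma_{ij}$ with all out-degrees at most $\delta p/2$.

Choose $M$ vertices of $\Gamma$ independently and uniformly at random. With probability at least $1-\binom M2(\eps+1/p)\ge3/4$, they are distinct and every two of the corresponding sets $V_i$ form an $\eps$-regular pair. For each ordered pair $(i,j)$ of chosen vertices, consider the common neighborhood in case (a). In case (b), consider the out-neighborhoods in $\Gamma_{ij}$ of all copies of chosen vertices. Altogether these are at most $2M^3$ sets. Each has size at most $\delta p/2$ and is determined by at most three of the random choices. By Chernoff's bound, with probability at least
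$$1-2M^3e^{-\Omega(\delta M)}=1-2\delta^{-6}e^{-\Omega(1/\delta)}\ge3/4,$$
each of these sets contains at most $\delta M$ chosen vertices.

Fix an outcome with all these properties, and let $Q$ be the subgraph of $\Gamma$ induced by the chosen vertices. In $Q$, a pair of type (a) has at most $\delta M$ common neighbors. For a pair $(i,j)$ of type (b), counting edges by their tails shows that $e(X,Y)\le\delta M(|X|+|Y|)$ for all $X\subseteq N_Q(i)$ and $Y\subseteq N_Q(j)$. Thus $Q$ has no $\delta M$-heavy pair. Lemma \ref{heavy} gives $\vartheta(Q)>t$, so $F\to\overline Q$ by Lemma \ref{product}(i). The edges of $\overline Q$ correspond to $\eps$-regular pairs of red density at least $\beta$. Hence Lemma \ref{key} gives a red $F$, a contradiction. This proves the claim.

Let $(i,j)$ be a $(\delta p/4)$-heavy pair in $\Gamma$, with sets $X\subseteq N_\Gamma(i)$ and $Y\subseteq N_\Gamma(j)$ as in the definition. By averaging, at least half of the vertices of $V_i$ have at most $2\beta pL$ red neighbors in $\bigcup_{h\in N_\Gamma(i)}V_h$, and the same holds with $j$ in place of $i$. Choose distinct such vertices $a\in V_i$ and $b\in V_j$. They have more than $(\delta/4-4\beta)pL$ common blue neighbors.

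Let $X^*$ be the set of blue neighbors of $a$ in $\bigcup_{h\in X}V_h$, and let $Y^*$ be the set of blue neighbors of $b$ in $\bigcup_{h\in Y}V_h$. Each of these sets misses at most $2\beta pL$ vertices of the corresponding union. Therefore
\begin{align*}
e_{\rm blue}(X^*,Y^*)&\ge(1-\beta)L^2e_\Gamma(X,Y)-2\beta pL\cdot L(|X|+|Y|)\\
&>(\delta/4-4\beta)\,pL\,(|X^*|+|Y^*|).
\end{align*}
Since $(\delta/4-4\beta)pL\ge0.21\,\delta(1-\eps)n\ge\delta n/5$, the pair $(a,b)$ is as required. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.}
We show that $R(G-ab)\le N$, where $N$ is defined in (\ref{defN}). Consider any red-blue coloring of $K_N$.

Every set of $18$ vertices contains a monochromatic $K_4$, so there are at least $\binom N4/\binom{18}4=\binom N4/3060$ monochromatic copies of $K_4$. We may assume that at least half of them are red. Then some red edge $a_1b_1$ lies in at least $\binom{N-2}2/6120$ red copies of $K_4$. The common red neighborhood $U$ of $a_1$ and $b_1$ spans at least this many red edges. In particular $|U|\ge N/80$. Taking $X=Y=U$, we see that $(a_1,b_1)$ is $10^{-5}N$-heavy in the red graph, and so it is also $2^{3-\lambda}N$-heavy.

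By Lemma \ref{large} there is a red $G_0$ with $a_1,b_1$ in the roles of $a,b$. Let $U'$ be the set of vertices of $U$ outside this copy. Since $v(G_0)\le2^{-\lambda}N$, we have $|U'|\ge N/100$.

\smallskip
\noindent{\bf Case 1.} $U'$ contains a red $F$. This copy of $F$ lies in the red neighborhood of $a_1$, so together with the red $G_0$ it forms a red $G-ab$.

\smallskip
\noindent{\bf Case 2.} $U'$ contains no red $F$. Apply Lemma \ref{offdiag} to $U'$. Since $\delta|U'|/5\ge\delta N/500\ge2^{3-\lambda}N$, the blue graph on $U'$ has a $2^{3-\lambda}N$-heavy pair of distinct vertices $(a_2,b_2)$. By Lemma \ref{large} there is a blue $G_0$ with $a_2,b_2$ in the roles of $a,b$. At least $2^{-\lambda}N$ blue neighbors of $a_2$ in $U'$ lie outside this copy. As $k$ is large, this number exceeds $R(F)$. These vertices span no red $F$, so they span a blue $F$, and we obtain a blue $G-ab$.

\smallskip
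Thus $R(G-ab)\le130000\,\lambda^32^\lambda k$. On the other hand, $t^{3/2}=\delta^{-1.02}=2^{1.02(\lambda-12)}$, so Lemma \ref{lowerbound} gives $R(G)\ge c_12^{1.02\lambda}k$ for an absolute constant $c_1>0$. For large $\lambda$ we obtain, using (\ref{chi}),
$$\frac{R(G)}{R(G-ab)}\ge\frac{c_1\,2^{\lambda/50}}{130000\,\lambda^3}\ge2^{\lambda/100}\ge\chi(G)^{1/200}.$$
Finally, $G-ab$ is connected, and by (\ref{chi}) we have $\chi(G-ab)=\chi(G)>t$, which tends to infinity with $\lambda$. \qed

\end{document}
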